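# Artin's conjecture for Bloch groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bloch group of the field $\mathbf F_p$ is cyclic of order $(p+1)/2$, so one may ask how often it is generated by the reduction of a given element of the Bloch group of a number field. We prove that every element of infinite order is a generator for a set of primes of positive lower density.

The proof uses the Riemann hypothesis for Dedekind zeta functions. Hooley's method also needs a height bound, and none is known in this setting. We replace it by a sieve argument that applies to general families of Kummer-like extensions. We also determine the density of the primes at which the odd part of the index is either 1 or a single large prime.

## 1. Introduction

Artin conjectured in 1927 that a rational number $r$ which is neither $-1$ nor a square generates $\mathbf F_p^*$ for a set of primes $p$ of positive density. Hooley [Ho] deduced this from the Riemann hypothesis for Dedekind zeta functions (GRH). Lenstra [Le] extended the result to global fields and showed that such densities vanish only because of an obstruction in a finite extension. Lenstra, Moree and Stevenhagen [LMS] used character sums to express the densities over $\mathbf Q$ in terms of Artin's constant
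$$\mathcal A=\prod_{\ell\ \rm prime}\Bigl(1-\frac1{\ell(\ell-1)}\Bigr).$$
GRH was proved in 2026 by OpenAI; see [Li, Theorem 1.1] for a proof and references. We use it throughout. As these proofs are very recent, we note that it enters only through the estimate (3.1).

GRH is only one of two ingredients in Hooley's proof. It controls the primes $\ell$ up to about $\sqrt p$ that may divide the index of $r$ modulo $p$. If a larger $\ell$ divides the index, then $p$ divides the numerator of $r^m-1$ for some small $m$, and these numerators have few prime factors. This *height bound* also underlies the method of Gupta and Murty [GM]. The axiomatic form of Hooley's theorem in [Mu] keeps its conclusion as a hypothesis.

In higher $K$-theory no height bound is known. The groups $K_{2n-1}(\mathbf F_p)$ are cyclic, and Artin's question is the case $n=1$ of a question about all of them; see Gajda's section of the survey [Mo]. The Chebotarev theorem describes the reduction of a $K$-theory class at finitely many $\ell$ at a time, as in [BGK] and [CGZ]. To obtain a generator, one has to treat all $\ell$ at once.

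We do this for the Bloch group, the quotient of $K_3$ that carries the dilogarithm. For a field $k$ with at least four elements, let $P(k)$ be the abelian group with generators $[x]$, for $x\in k\setminus\{0,1\}$, and relations
$$[x]-[y]+[y/x]-\Bigl[\frac{1-x^{-1}}{1-y^{-1}}\Bigr]+\Bigl[\frac{1-x}{1-y}\Bigr]=0\qquad(x\ne y).\tag{1.1}$$
The *Bloch group* $B(k)$ is the kernel of the map
$$P(k)\longrightarrow (k^*\otimes k^*)/\langle a\otimes b+b\otimes a\rangle,\qquad [x]\longmapsto x\otimes(1-x).$$
Let $F$ be a number field and $\xi=\sum n_i[x_i]\in B(F)$. For all but finitely many primes $\mathfrak p$ of $F$, reducing the $x_i$ gives an element $\xi_{\mathfrak p}$ of the cyclic group $B(k_{\mathfrak p})$, where $k_{\mathfrak p}$ is the residue field. Our main result, Theorem 4.1, implies the following.

> *If $\xi\in B(F)$ has infinite order, then $\xi_{\mathfrak p}$ generates $B(k_{\mathfrak p})$ for a set of primes $\mathfrak p$ of positive lower density.*

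Nothing here corresponds to the exclusion of squares in Artin's conjecture. The theorem applies, for instance, to the Bloch invariant of every hyperbolic 3-manifold of finite volume. We know of no earlier proof that even one such $\xi$ is a generator infinitely often.

In Section 2 we attach to $\xi$ a Galois representation resembling the radical representation of [LMS]. In Section 3 we show that the height bound can be dropped if one asks only for positive lower density. The reason is that every Chebotarev set contains many primes $p$ for which all prime factors of $p+1$ lie within the range of GRH. Sections 4 and 5 apply this to generators and to elements of given index.

We do not prove that the generating primes have a natural density. Section 6 shows that the predicted density is attained, away from 2, if the index is allowed to be a single prime exceeding $\sqrt p$. For imaginary quadratic $F$, we evaluate this density by the character sum method. Section 7 contains a weaker result for all odd $K$-groups.

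## 2. Twisted radical extensions

Let $k$ be a number field or a finite field of odd order $q\ge5$. Write $K_3^{\rm ind}(k)$ for the quotient of $K_3(k)$ by the image of Milnor's $K_3$. We first recall the results that we need.

Let $C_i(k)$ be the free abelian group on the $(i+1)$-tuples of distinct points of $\mathbf P^1(k)$. The augmented complex $C_\bullet(k)\to\mathbf Z$ is exact in degrees at most 3. The cross-ratio defines an $\mathrm{SL}_2(k)$-invariant map $\mathrm{cr}:C_3(k)\to P(k)$ that vanishes on boundaries.

Given a group $\Gamma$ mapping to $\mathrm{SL}_2(k)$ and a free $\mathbf Z[\Gamma]$-resolution $X_\bullet$ of $\mathbf Z$, there is therefore an equivariant augmented chain map $f:X_\bullet\to C_\bullet(k)$ in degrees at most 4. The map $H_3(\Gamma,\mathbf Z)\to P(k)$ induced by $\mathrm{cr}\circ f$ is independent of the choices and functorial in $\Gamma$. For $\Gamma=\mathrm{SL}_2(k)$ we denote it by $\lambda$.

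**(A)** The Hurewicz map $h:K_3(k)\to H_3(\mathrm{SL}(k),\mathbf Z)$ is surjective, and its kernel vanishes in $K_3^{\rm ind}(k)$. This gives a map $\theta:H_3(\mathrm{SL}_2(k),\mathbf Z)\to K_3^{\rm ind}(k)$. The image of $\lambda$ is $B(k)$, and $\lambda=\beta\circ\theta$ for a homomorphism $\beta:K_3^{\rm ind}(k)\to B(k)$. See [Su, Section 5], [HT], and [Hu], which includes the finite fields.

**(B)** The group $K_3(\mathbf F_q)=K_3^{\rm ind}(\mathbf F_q)$ is cyclic of order $q^2-1$, and $B(\mathbf F_q)$ is cyclic of order $(q+1)/2$ [Hu, Section 7]. For $n\ge2$ we have $K_{2n-1}(F)=K_{2n-1}(\mathcal O_F)$, and this group is finitely generated (Quillen and Soulé; see [We]).

**(C)** For rings $R$ in which $m$ is invertible, there are Chern class homomorphisms $K_3(R)\to H^1_{\text{ét}}(R,\mu_m^{\otimes2})$, functorial in $R$ [So]. For a field $k$, they induce an injection $K_3^{\rm ind}(k)/m\to H^1(k,\mu_m^{\otimes2})$ [Lv], [MS].

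From now on, $\xi\in B(F)$ has infinite order. The letter $N$ denotes a positive multiple of $6\operatorname{disc}(F)$, which we may enlarge by further factors.

**2.1. Lemma.** *For suitable $N$, there exists $\kappa\in K_3(\mathcal O_F[1/N])$ with $\beta(\kappa)=\xi$ whose reduction $\kappa_{\mathfrak p}\in K_3(k_{\mathfrak p})$ satisfies $\beta(\kappa_{\mathfrak p})=\xi_{\mathfrak p}$ for all $\mathfrak p\nmid N$.*

**Proof.** Choose $z\in H_3(\mathrm{SL}_2(F),\mathbf Z)$ with $\lambda(z)=\xi$, and $\kappa\in K_3(F)$ such that $h(\kappa)$ is the image of $z$. Homology and $K$-theory commute with filtered direct limits. Hence $z$, $\kappa$ and the relation between them are defined over some ring $R=\mathcal O_F[1/N]$. By (A) and the functoriality of $h$, we have $\beta(\kappa)=\xi$ and $\beta(\kappa_{\mathfrak p})=\lambda(z_{\mathfrak p})$.

Take $X_\bullet$ and $f:X_\bullet\to C_\bullet(F)$ as above, for $\Gamma=\mathrm{SL}_2(R)$. A chain $\tilde z\in X_3$ representing $z$ lies in a subcomplex $X'_\bullet$ spanned by finitely many basis elements. Their images under $f$ involve finitely many tuples, which reduce to tuples of distinct points for almost all $\mathfrak p$.

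Reduction of points is $\Gamma$-equivariant, so for these $\mathfrak p$ we obtain a chain map $X'_\bullet\to C_\bullet(k_{\mathfrak p})$. By exactness, it extends to $X_\bullet$ in degrees at most 4. Thus $\lambda(z_{\mathfrak p})$ is the reduction of the sum of symbols $\mathrm{cr}(f(\tilde z))$. This sum differs from the given expression for $\xi$ by finitely many relations (1.1), so its reduction is $\xi_{\mathfrak p}$ for almost all $\mathfrak p$. Now enlarge $N$. $\square$

For $m\ge1$, identify $\mu_m^{\otimes2}$ with $\mathbf Z/m\mathbf Z$. The Galois action is then by the square of the cyclotomic character $\omega_m$. Represent the Chern class of $\kappa$ by a cocycle $c_m$. We obtain a homomorphism
$$\rho_m=(c_m,\omega_m):\ \mathrm{Gal}(\overline F/F)\longrightarrow A(m)=\mathbf Z/m\mathbf Z\rtimes(\mathbf Z/m\mathbf Z)^*,$$
with group law $(b,u)(b',u')=(b+u^2b',uu')$. Let $F_m$ be the fixed field of its kernel. As the class is defined over $\mathcal O_F[1/Nm]$, the extension $F_m/F$ is unramified at the finite primes not dividing $Nm$.

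For $\mathfrak p\nmid N$, put $i_{\mathfrak p}=[B(k_{\mathfrak p}):\langle\xi_{\mathfrak p}\rangle]$.

**2.2. Theorem.** *Let $\mathfrak p\nmid Nm$ have norm $q$, and write $\rho_m(\mathrm{Frob}_{\mathfrak p})=(b,q)$. Then*
$$\gcd(i_{\mathfrak p},m)=\gcd\bigl(b,\,m,\,(q+1)/2\bigr).\tag{2.3}$$
*Moreover, for suitable $N$, the map $\rho_\ell$ is surjective for all primes $\ell\nmid N$.*

**Proof.** Evaluation at Frobenius identifies $H^1(k_{\mathfrak p},\mu_m^{\otimes2})$ with $\mathbf Z/\gcd(m,q^2-1)\mathbf Z$. The group $K_3(k_{\mathfrak p})/m$ has the same order, so the injection in (C) is an isomorphism. It sends $\kappa_{\mathfrak p}$ to $b$. The index $I$ of $\langle\kappa_{\mathfrak p}\rangle$ in $K_3(k_{\mathfrak p})$ therefore satisfies $\gcd(I,m)=\gcd(b,m,q^2-1)$. By (A), (B) and Lemma 2.1, we have $i_{\mathfrak p}=\gcd(I,(q+1)/2)$. This gives (2.3).

The element $\kappa$ has infinite order in the finitely generated group $K_3^{\rm ind}(F)$, so it is an $\ell$-fold multiple for only finitely many primes $\ell$. Make $N$ divisible by these. For $\ell\nmid N$, the cocycle $c_\ell$ is not a coboundary, by (C). It is inflated from the image of $\rho_\ell$, which therefore has order divisible by $\ell$ and contains the translations $(b,1)$. Finally, $\omega_\ell$ is surjective because $\ell$ is unramified in $F$. $\square$

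For an odd prime $\ell$ and $\mathfrak p\nmid N\ell$, formula (2.3) says
$$\ell\mid i_{\mathfrak p}\iff\rho_\ell(\mathrm{Frob}_{\mathfrak p})=(0,-1).\tag{2.4}$$
Because of the square in the group law, $(0,-1)$ is *central* in $A(\ell)$. For $\ell\nmid N$, its fixed field $L_\ell\subset F_\ell$ is thus Galois over $F$, of degree $\ell(\ell-1)/2$. The primes in (2.4) split completely in $L_\ell$.

## 3. Hooley's method without a height bound

Let $L/F$ be finite Galois, $C\subset\mathrm{Gal}(L/F)$ a union of conjugacy classes, and $\mathrm{rd}(L)$ the root discriminant of $L$. By GRH, the number of unramified primes of $F$ of norm at most $x$ with Frobenius in $C$ is
$$\frac{\#C}{[L:F]}\,\mathrm{Li}(x)+O\bigl(\#C\,[F:\mathbf Q]\,\sqrt x\,\log(x\cdot\mathrm{rd}(L))\bigr),\tag{3.1}$$
with an absolute implied constant [Se, Théorème 4]. If $L/F$ is unramified outside the integer $m$, then [Se, Proposition 5] gives
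$$\mathrm{rd}(L)\le m\,[L:F]\,\mathrm{rd}(F).\tag{3.2}$$
Fix a sign $s=\pm1$. Uniformly in integers $a\ge1$ and $y\ge2$, the upper bound sieve [HR, Theorem 3.12] gives
$$\#\{r\le y:\ r\text{ and }ar+s\text{ are prime}\}\ll\frac a{\phi(a)}\cdot\frac y{(\log y)^2}.\tag{3.3}$$

A *Chebotarev set* is the set of unramified rational primes whose Frobenius lies in a given non-empty union of conjugacy classes of a finite Galois extension $M/\mathbf Q$.

Shifted primes without large prime factors have been studied since Erdős [Er]. The idea of the next proof, to prescribe a divisor near $\sqrt x$ and sieve the cofactor, comes from that subject; see [Po] and [Fr]. What matters here is that the bound is polynomial in the density, whatever the field $M$.

**3.4. Lemma.** *There is an absolute constant $c>0$ with the following property. Let $\mathcal P$ be a Chebotarev set of density $\delta$, and put $\eta=c\delta$. Then at least*
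$$\bigl(\tfrac12c\delta^2+o(1)\bigr)\frac x{\log x}$$
*primes $p\le x$ in $\mathcal P$ are such that $p-s$ has no prime factor exceeding $x^{1/2-\eta}$.*

**Proof.** Let $0<\eta\le1/20$ be fixed, and let $J$ be the set of primes in $(x^{1/2-2\eta},x^{1/2-\eta}]$. Mertens' theorem gives
$$\sum_{r\in J}\frac1{r-1}=\sigma+o(1),\qquad\sigma=\log\frac{1-2\eta}{1-4\eta}\ge2\eta.$$
Consider the pairs $(p,r)$ with $p\in\mathcal P$, $p\le x$, $r\in J$ and $r\mid p-s$. For large $x$, each $\mathbf Q(\zeta_r)$ is linearly disjoint from $M$. Applying (3.1) and (3.2) to $M(\zeta_r)/\mathbf Q$, we find that the number of pairs is
$$\sum_{r\in J}\Bigl(\frac{\delta\,\mathrm{Li}(x)}{r-1}+O_M(\sqrt x\log x)\Bigr)=(\delta\sigma+o(1))\frac x{\log x}.$$

We discard a pair if $p-s$ has a prime factor $r'>x^{1/2-\eta}$. In that case $p-s=krr'$ with $k\le2x^{3\eta}$. For given $k$ and $r$, apply (3.3) with $a=kr$ and $y=2x/(kr)\ge x^{2/5}$. The number of possible $r'$ is
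$$\ll\frac x{\phi(k)(r-1)(\log x)^2}.$$
For large $x$ we have $\sum_{k\le2x^{3\eta}}1/\phi(k)\ll\eta\log x$. Hence at most $(C_0\eta\sigma+o(1))x/\log x$ pairs are discarded, for an absolute constant $C_0\ge10$.

Take $c=1/(2C_0)$ and $\eta=c\delta$. At least $(\delta\sigma/2+o(1))x/\log x$ pairs remain, and $\delta\sigma/2\ge c\delta^2$. As all $r\in J$ exceed $x^{2/5}$, each $p$ occurs in at most two pairs. $\square$

A *Kummer family* of level $N$ consists of finite Galois extensions $L_\ell/F$, one for each prime $\ell\nmid N$, such that $L_\ell/F$ is unramified outside $N\ell$ and
$$\ell^{1+\alpha}\ll[L_\ell:F]\ll\ell^{\gamma}$$
for fixed $\alpha,\gamma>0$. We say that a rational prime $p$ is *captured at $\ell$* if some prime of $F$ of norm $p$ splits completely in $L_\ell$.

**3.5. Theorem.** *Let finitely many Kummer families of even level $N$ be given. Let $\mathcal P$ be a Chebotarev set defined by a field unramified outside $N$. Then the set of $p\in\mathcal P$ that are not captured, by any of the families, at any prime divisor $\ell\nmid N$ of $p-s$ has positive lower density.*

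**Proof.** For $z\ge3$, let $\mathcal P_z$ consist of the $p\in\mathcal P$ with $p\not\equiv s\pmod\ell$ for all primes $\ell\le z$ not dividing $N$. The corresponding cyclotomic fields are linearly disjoint from one another and from the field defining $\mathcal P$. Up to a finite set, $\mathcal P_z$ is therefore a Chebotarev set, of density
$$\delta_z=\delta\prod_{\ell\le z,\ \ell\nmid N}\Bigl(1-\frac1{\ell-1}\Bigr)\gg\frac1{\log z}.$$
Here $\delta$ is the density of $\mathcal P$, and we use that $N$ is even.

Apply Lemma 3.4 to $\mathcal P_z$, with $\eta=c\delta_z$. For the primes $p\le x$ that it provides, every prime divisor $\ell\nmid N$ of $p-s$ lies in $(z,x^{1/2-\eta}]$. By (3.1) and (3.2), the number of *all* primes $p\le x$ that one family captures at such an $\ell$ is at most
$$\sum_{\substack{z<\ell\le x^{1/2-\eta}\\ \ell\nmid N}}\Bigl(\frac{\mathrm{Li}(x)}{[L_\ell:F]}+O(\sqrt x\log x)\Bigr)\ll z^{-\alpha}\frac x{\log x}+x^{1-\eta}\log x.$$
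We may take the same $\alpha$ for all families. Letting $x\to\infty$ with $z$ fixed, we see that the lower density in question is at least
$$\tfrac12c\,\delta_z^2-C_1z^{-\alpha},$$
with $C_1$ independent of $z$. This is positive for large $z$. $\square$

For $s=1$ we obtain a non-vanishing criterion in the spirit of [Le], with no hypothesis on the primes that split in $L_\ell$ for large $\ell$.

**3.6. Corollary.** *Let $(L_\ell)$ be a Kummer family over $\mathbf Q$ of even level $N$, with $\zeta_\ell\in L_\ell$. For $\ell\mid N$, let $L_\ell$ be any Galois number field unramified outside $N$. Suppose that some prime $p_0\nmid N$ splits completely in none of the $L_\ell$ with $\ell\mid N$. Then the primes that split completely in no $L_\ell$ at all have positive lower density.*

**Proof.** Define $\mathcal P$ by the Frobenius class of $p_0$ in the compositum of the $L_\ell$ with $\ell\mid N$. A prime that splits completely in $L_\ell$ with $\ell\nmid N$ is congruent to $1$ modulo $\ell$, so Theorem 3.5 applies. $\square$

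## 4. Artin's conjecture for the Bloch group

The fields $L_\ell$ of Section 2 form a Kummer family of level $N$. It remains to deal with the primes dividing $N$. In Artin's original problem, these can make the density vanish. Here they cannot, since the identity is never a bad Frobenius element.

**4.1. Theorem.** *Let $F$ be a number field, and let $\xi_1,\dots,\xi_r\in B(F)$ have infinite order. There is a set of rational primes $p$ of positive lower density such that $p$ splits completely in $F$ and each $\xi_j$ reduces to a generator of $B(k_{\mathfrak p})$ at every $\mathfrak p\mid p$.*

**Proof.** Choose $N$ as in Theorem 2.2 for all $\xi_j$ simultaneously. Let $\mathcal P$ be the set of primes that split completely in the normal closure of $F(\zeta_{2N})$. Apply Theorem 3.5, with $s=-1$, to $\mathcal P$ and the $r$ Kummer families attached to the $\xi_j$.

Let $p$ lie in the resulting set. Suppose that a prime $\ell$ divides the index of some $\xi_j$ at some $\mathfrak p\mid p$. Then $\ell$ divides $(p+1)/2$. As $p\equiv1\pmod{2N}$, we have $(p+1)/2\equiv1\pmod N$, so $\ell\nmid N$. By (2.4), the family of $\xi_j$ captures $p$ at $\ell$. This contradicts the choice of $p$. $\square$

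An oriented hyperbolic 3-manifold of finite volume has a *Bloch invariant* in $B(\overline{\mathbf Q})$, on which the Bloch–Wigner dilogarithm takes the value of the volume [NY]. The invariant therefore has infinite order, and we obtain the following.

**4.2. Corollary.** *If $\xi\in B(F)$ represents the Bloch invariant of such a manifold, then $\xi_{\mathfrak p}$ generates $B(k_{\mathfrak p})$ for a set of primes $\mathfrak p$ of positive lower density.* $\square$

For the complement of the figure-eight knot, we can take $\xi=2[\zeta_6]\in B(\mathbf Q(\sqrt{-3}))$. Thus, for a positive proportion of the primes $p\equiv1\pmod3$, the group $B(\mathbf F_p)$ is generated by $2[u]$, where $u\in\mathbf F_p$ is either root of $X^2-X+1$.

## 5. Near-primitive elements

For an index $t>1$, the identity is no longer an admissible Frobenius element. Any obstruction is nevertheless visible at a finite level.

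**5.1. Theorem.** *Let $N$ be as in Theorem 2.2, let $t\ge1$, and put $m=Nt^2$. The following are equivalent:*

(a) *infinitely many primes $\mathfrak p$ of degree one have $i_{\mathfrak p}=t$;*

(b) *some prime $\mathfrak p_0\nmid Nt$ of degree one has $\gcd(i_{\mathfrak p_0},m)=t$;*

(c) *the primes with $i_{\mathfrak p}=t$ have positive lower density.*

**Proof.** The primes of higher degree have density zero, so (c) implies (a). Clearly (a) implies (b).

Assume (b). Let $M$ be the normal closure over $\mathbf Q$ of $F_m(\zeta_{2m})$; it is unramified outside $Nt$. Let $\tau\in\mathrm{Gal}(M/\mathbf Q)$ be the Frobenius of a prime above $\mathfrak p_0$. It fixes $F$, because $\mathfrak p_0$ has degree one. Let $\mathcal P$ be the Chebotarev set defined by the class of $\tau$.

Every $p\in\mathcal P$ with $p\nmid Nt$ lies under a prime of $M$ with Frobenius $\tau$. The restriction $\mathfrak p$ of this prime to $F$ has norm $p$. The right hand side of (2.3) depends only on $\tau$, so $\gcd(i_{\mathfrak p},m)=t$. For $\ell\mid Nt$ we have $\mathrm{ord}_\ell(m)>\mathrm{ord}_\ell(t)$, and hence $\mathrm{ord}_\ell(i_{\mathfrak p})=\mathrm{ord}_\ell(t)$.

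Now apply Theorem 3.5 at level $Nt$, with $s=-1$. For the resulting primes, (2.4) shows that no $\ell\nmid Nt$ divides $i_{\mathfrak p}$. Thus $i_{\mathfrak p}=t$. $\square$

## 6. The density and its entanglement correction

In this section we leave the prime 2 aside, and write $j_{\mathfrak p}$ for the odd part of $i_{\mathfrak p}$. For primes of norm $1\bmod 4$, the two are equal.

By (2.4), the primes for which $j_{\mathfrak p}$ has no prime factor up to $z$ have a density $d_z$. The decreasing limit $\delta(\xi)=\lim_{z\to\infty}d_z$ is the density that Artin's heuristic assigns to the condition $j_{\mathfrak p}=1$.

**6.1. Theorem.** *The primes $\mathfrak p$ for which $j_{\mathfrak p}$ is either $1$ or a prime number exceeding $\sqrt{\#k_{\mathfrak p}}$ have natural density $\delta(\xi)$. This density is a positive rational multiple of $\mathcal A$.*

**Proof.** For the first assertion we follow Hooley. Fix $z\ge N$, and consider the primes $\mathfrak p$ of prime norm $p$ with $z^2<p\le x$. Put $y=\sqrt x/(\log x)^3$.

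By (3.1), the number of them for which $j_{\mathfrak p}$ has a prime factor in $(z,y]$ is
$$\ll \frac x{z\log x}+\frac x{(\log x)^2}.$$
By the Brun–Titchmarsh inequality, the number for which $p+1$ has a prime factor in $(y,2\sqrt x]$ is
$$\ll\frac x{\log x}\sum_{y<\ell\le2\sqrt x}\frac1\ell\ll\frac{x\log\log x}{(\log x)^2}.$$
For the remaining primes, every prime factor of $j_{\mathfrak p}$ above $z$ exceeds $2\sqrt x$. Since $j_{\mathfrak p}\le x$, there is at most one such factor, counted with multiplicity. So these primes satisfy the condition of the theorem exactly when $j_{\mathfrak p}$ has no prime factor up to $z$. The upper and lower densities are therefore both $d_z+O(1/z)$, and we let $z\to\infty$.

Now let $\ell\nmid N$, so that $\ell\ge5$. The inertia groups above $\ell$ generate a normal subgroup of $\mathrm{Gal}(F_\ell/F)=A(\ell)$ that maps onto $\mathbf F_\ell^*$. It contains an element $(b,u)$ with $u^2\ne1$, whose commutator with $(1,1)$ is a non-trivial translation. So it is all of $A(\ell)$.

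The compositum of the $F_{\ell'}$ with $\ell'\ne\ell$ is unramified above $\ell$, and is thus linearly disjoint from $F_\ell$. We find
$$\delta(\xi)=d\cdot\prod_{\ell\nmid N}\Bigl(1-\frac1{\ell(\ell-1)}\Bigr),$$
where $d\in\mathbf Q$ is the proportion of automorphisms that avoid $(0,-1)$ at all odd $\ell\mid N$. The identity is one of these, so $d>0$. $\square$

For imaginary quadratic $F$, the group $B(F)$ has rank one. The next theorem applies in particular to its generators modulo torsion.

**6.2. Theorem.** *Let $F$ be imaginary quadratic of discriminant $-D$, and suppose that $\xi\notin\ell B(F)$ for all odd primes $\ell$. Then $\delta(\xi)=2\mathcal A\cdot E$, where $E=1$ for even $D$, and*
$$E=1-\prod_{\ell\mid D}\frac{-1}{\ell^2-\ell-1}$$
*for odd $D$.*

**Proof.** Let $G$ be the image of $\mathrm{Gal}(\overline F/F)$ in $A=\prod_{\ell\text{ odd}}A(\ell)$, and let $F'$ be generated over $F$ by the $\zeta_\ell$ with $\ell$ odd. By (C) and the hypothesis, no $c_\ell$ is a coboundary. We claim that each $c_\ell$ is non-zero on $\mathrm{Gal}(\overline F/F')$.

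For $\ell\ge5$, the image of $\rho_\ell$ contains the translations, as in Theorem 2.2. We also have $\omega_\ell^2\ne1$, since $F$ does not contain the real subfield of $\mathbf Q(\zeta_\ell)$. The translations are therefore commutators, and the claim follows as $F'/F$ is abelian.

For $\ell=3$, the cocycle $c_3$ is a non-trivial cubic character. It is unramified outside 3, because $K_3(F)=K_3(\mathcal O_F)$. Every cubic subextension of $F'/F$ comes from a cubic Dirichlet character of squarefree conductor, and so is ramified above some prime congruent to $1$ modulo $3$. This proves the claim.

The translation groups have coprime orders, so $G$ contains their product. Hence $G$ is the inverse image of $\mathrm{Gal}(F'/F)\subset\prod\mathbf F_\ell^*$. For even $D$ this gives $G=A$. For odd $D$, the group $G$ is the kernel of $\chi=\prod_{\ell\mid D}\chi_\ell$, where $\chi_\ell(b,u)=\bigl(\frac u\ell\bigr)$.

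Let $\nu$ be the normalized Haar measure on $A$, and put $S=\prod S_\ell$ with $S_\ell=A(\ell)\setminus\{(0,-1)\}$. Then $\nu(S)=2\mathcal A$ and $\delta(\xi)=\nu(G\cap S)/\nu(G)$, which settles the case of even $D$. For odd $D$ we argue as in [LMS, Theorem 3.3]:
$$\delta(\xi)=\int_S(1+\chi)\,d\nu=2\mathcal A\Bigl(1+\prod_{\ell\mid D}E_\ell\Bigr),$$
where the average $E_\ell$ of $\chi_\ell$ on $S_\ell$ equals $-\bigl(\frac{-1}\ell\bigr)/(\ell^2-\ell-1)$. As $D\equiv3\pmod4$, the symbols $\bigl(\frac{-1}\ell\bigr)$ have product $-1$. $\square$

The factor $E$ is the one that Hooley found for a rational number $r$ that is not a perfect power and has $\mathbf Q(\sqrt r)=F$.

## 7. Generalizations

*Higher $K$-groups.* For primes $\ell>n$, the Chern class map $K_{2n-1}(F)/\ell\to H^1(F,\mu_\ell^{\otimes n})$ is injective. This follows from the Rost–Voevodsky theorem; see [We, Section VI.8]. It allows us to treat the factors $p\pm1$ of the order $p^n-1$ of the cyclic group $K_{2n-1}(\mathbf F_p)$.

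**7.1. Theorem.** *Let $n\ge2$, let $\kappa\in K_{2n-1}(F)$ have infinite order, and let $s=\pm1$ satisfy $s^n=1$. There is an integer $t\ge1$ such that, for a set of primes $\mathfrak p$ of prime norm $p$ having positive lower density, $(p-s)/t$ is an integer dividing the order of $\kappa_{\mathfrak p}$. For $s=-1$ one can take $t=2$.*

**Proof.** Let $c_\ell$ represent the Chern class of $\kappa$, and let $L_\ell$ be the fixed field of the kernel of the affine representation $(c_\ell,\omega_\ell^n)$. As in Theorem 2.2, for suitable $N$ it has degree $\ell(\ell-1)/\gcd(n,\ell-1)$ for all $\ell\nmid N$. So the $L_\ell$ form a Kummer family.

Suppose that $\ell\nmid N$ divides $p-s$ and that $\kappa_{\mathfrak p}$ is an $\ell$-fold multiple. Then Frobenius acts trivially on $\mu_\ell^{\otimes n}$, and $c_\ell$ vanishes on it by functoriality. So $p$ is captured at $\ell$.

Let $M$ be the normal closure of $F$. For $s=-1$, let $\mathcal P$ consist of the primes $p\equiv1\pmod{2N}$ that split completely in $M$, and put $t=2$. For $s=1$, choose $t=N^k$ with $k\ge1$ such that $\mathbf Q(\zeta_t)$ contains the maximal abelian subfield of $M$. The primes $p\equiv1+t\pmod{Nt}$ that split completely in $M$ then form a Chebotarev set $\mathcal P$.

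In both cases, $(p-s)/t$ is an integer prime to $N$. For the primes given by Theorem 3.5, the element $\kappa_{\mathfrak p}$ is not an $\ell$-fold multiple for any prime $\ell$ dividing this integer. The $\ell$-part of its order is then the full $\ell$-part of $p^n-1$. $\square$

*Remaining questions.* Our argument does not produce generators of the whole group $K_3(\mathbf F_p)$. That would require a version of Lemma 3.4 for $p-1$ and $p+1$ simultaneously. It also leaves open whether the large prime allowed in Theorem 6.1 occurs only for a set of density zero. By that theorem, this is equivalent to the assertion that the primes with $j_{\mathfrak p}=1$ have density $\delta(\xi)$.
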